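\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2.5cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{remark}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the phase transition for the effective dynamics\\ of the Random Batch Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \textit{Random Batch Method} speeds up the simulation of a mean-field particle system at the price of some extra noise. For linear interactions in a \textit{double-well potential}, Guillin, Le Bris and Monmarch\'e showed that the resulting \textit{effective dynamics} still has a phase transition, and computed the drop in the critical temperature. Their proof goes through a delicate study of the mean and variance of the stationary distributions near the critical point.

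This note gives a short and self-contained proof. After division by the hyperbolic sine of the field, the self-consistency equation has a negative derivative with respect to the square of the field, even at the critical point, and the implicit function theorem does the rest. A brief additional argument removes the lower bound on the temperature in the original statement. We also give a short treatment of the companion result on the \textit{Curie-Weiss} model, with a correction at the critical value.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $N$ particles move on the real line, in a confining potential $U$, with an interaction potential $W$ and at temperature $\sigma>0$:
\begin{equation}\label{eq:IPS}\tag{IPS}
dX^i_t=-U'(X^i_t)dt-\frac{1}{N-1}\sum_{j\neq i}W'(X^i_t-X^j_t)dt+\sqrt{2\sigma}\,dB^i_t,
\end{equation}
the Brownian motions $B^i$ being independent. For large $N$, a given particle is described by the McKean-Vlasov equation
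\begin{equation}\label{eq:NL}\tag{NL}
dX_t=-U'(X_t)dt-W'\ast\rho_t(X_t)dt+\sqrt{2\sigma}\,dB_t,\qquad \rho_t=\text{Law}(X_t).
\end{equation}
The Random Batch Method of Jin, Li and Liu \cite{JLL20} simulates \eqref{eq:IPS} by reshuffling the particles into groups of size $p\geq2$ at each time step, of length $\delta$, and ignoring the interactions between different groups. The force on a particle is then correct on average, but it fluctuates. To account for these fluctuations, Guillin, Le Bris and Monmarch\'e \cite{GLM} introduced the \textit{effective dynamics}
\begin{equation}\label{eq:Eff}\tag{Eff}
dX_t=-U'(X_t)dt-W'\ast\rho_t(X_t)dt+\Big(2\sigma+\frac{\delta}{p-1}\Sigma(X_t,\rho_t)\Big)^{1/2}dB_t,\qquad \rho_t=\text{Law}(X_t),
\end{equation}
with $\Sigma(\cdot,\rho)=(W')^2\ast\rho-(W'\ast\rho)^2$. In the double-well case they found a very simple formula for its critical temperature, but the proof that the transition does occur there is much less simple. This leads to the question:
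\begin{center}
\textit{Can the stationary distributions of \eqref{eq:Eff} be counted without any expansion around the critical point?}
\end{center}
We show that they can.

\subsection{The double-well potential}

\paragraph{The results.} From now on
\begin{equation}\label{eq:UW}
U(x)=\frac{x^4}{4}-\frac{x^2}{2},\qquad W(x)=L\frac{x^2}{2},\qquad L>0,
\end{equation}
so that $\Sigma(x,\rho)=L^2\Var(\rho)$. The critical temperature of \eqref{eq:NL} is defined by the following classical result, for which we refer to Dawson \cite{Daw83} and Tugaut \cite[Theorem 2.1]{Tug14}. We do not assume it: it is proved again on the way.

\begin{theorem}\label{thm:NL}
There is $\sigma_c>0$ such that \eqref{eq:NL} has exactly one stationary distribution if $\sigma\geq\sigma_c$, and exactly three if $0<\sigma<\sigma_c$.
\end{theorem}

Our purpose is a simple proof of the next statement.

\begin{theorem}[Theorem 3 of \cite{GLM}]\label{thm:main}
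For each $\sigma_0\in]0,\sigma_c[$ there is $c_0>0$ with the following property. Assume $\frac{\delta}{p-1}\leq c_0$, and set
\[
\sigma_c^{eff}=\sigma_c\left(1-\frac{\delta L}{2(p-1)}\right).
\]
\begin{itemize}
\item If $\sigma\geq\sigma_c^{eff}$, then \eqref{eq:Eff} has exactly one stationary distribution, and it is symmetric.
\item If $\sigma_0\leq\sigma<\sigma_c^{eff}$, then \eqref{eq:Eff} has exactly three stationary distributions: a symmetric one, one with positive mean and one with negative mean.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:uniform}
The cutoff $\sigma_0$ is in fact unnecessary. We show in Appendix~\ref{app:low} that one constant $c_0$, depending only on $L$, works for all $\sigma>0$.
\end{remark}

\paragraph{The method and earlier work.} The only previous proof of Theorem~\ref{thm:main} that we know is that of \cite{GLM}, and we keep its starting point. A stationary distribution of \eqref{eq:Eff} is stationary for \eqref{eq:NL} at a higher temperature $s$, and one has to invert the relation between $s$ and $\sigma$. The difficulty is to bound the derivative in $s$ of the variance of the non-symmetric distributions, because the derivative of their mean blows up at $\sigma_c$. In \cite{GLM} this takes moment bounds, properties drawn from the proof in \cite{Tug14}, a kurtosis inequality which is checked numerically, the square-root asymptotics of the mean, and a compensation between singular terms.

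None of these steps is needed here. We use as unknown the square $t=h^2$ of the field $h$, which is proportional to the mean, and we divide the self-consistency equation by $\sinh h$. It becomes $\Phi(s,t)=0$, where $\partial_t\Phi$ is the integral of a negative function, for all $t\geq 0$. This one inequality gives both the uniqueness of the non-symmetric branch and its smoothness up to and including $\sigma_c$. The variance is a smooth function of $(s,t)$, so no singularity ever appears.

Several ingredients are borrowed. Writing the self-consistency equation as $\int U'd\mu=0$ goes back to the moment equations of \cite{Daw83}, and is the basis of the work of Alecio \cite{Ale23}. His count of the stationary distributions of \eqref{eq:NL} for symmetric bistable potentials, which simplifies that of \cite{Tug14}, is the closest argument to ours. He shows that the Taylor coefficients of this equation, normalized at the bottom of the well, form a monotone sequence. Our division by $\sinh h$ applies such a normalization to the function itself. Taking a square as unknown is the usual way to treat a pitchfork bifurcation \cite[Chapter VI]{GS85}, and the scaling in the proof of Lemma~\ref{lem:sym} is that of \cite[Lemma A.3]{GLM}. For other studies of \eqref{eq:NL} at or near its critical temperature, see \cite{MR24,Zha24,HL26}.

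\subsection{The Curie-Weiss model}

The article \cite{GLM} also contains an independent result on a chain with $N$ spins in $\{-1,1\}$. At each step one draws uniformly a site, then a batch of $p$ sites containing it. A batch whose spins sum to $k$ has energy $-k^2/(2p)$. The spin at the chosen site is flipped with probability $e^{-\beta\Delta_+}$, where $\Delta$ is the resulting change in the energy of the batch and $\Delta_+=\max(\Delta,0)$. Let $m_{N,p}(n)$ be the average of the $N$ spins after $n$ steps. For $m\in[-1,1]$, let $\eta_1,\dots,\eta_p$ be independent spins of mean $m$ under $\Prob_m$. The drift considered in \cite{GLM} can be written
\begin{equation}\label{eq:fp}
f_p(\beta,m)=-2\,\E_m\left[\eta_1\exp\Big(-\frac{2\beta}{p}\big(\eta_1(\eta_2+\dots+\eta_p)\big)_+\Big)\right].
\end{equation}

\begin{theorem}[after Theorem 1 of \cite{GLM}]\label{thm:CW}
Let $p\geq2$ and $\beta>0$.
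\begin{itemize}
\item If $m_{N,p}(0)\to m_0$ as $N\to\infty$, then $m_{N,p}(\lfloor Nt\rfloor)$ converges in probability, locally uniformly in $t$, to the solution of $\dot m=f_p(\beta,m)$ started from $m_0$. The point $0$ is an equilibrium.
\item If $p\in\{2,3\}$ or $\beta\leq1$, there is no other equilibrium, and $0$ is stable.
\item If $p\geq4$, there is $\beta_{c,p}>1$ such that $\partial_mf_p(\beta,0)$ has the sign of $\beta-\beta_{c,p}$. Thus $0$ is stable for $\beta<\beta_{c,p}$ and unstable for $\beta>\beta_{c,p}$. As $p\to\infty$,
\[
\beta_{c,p}=1+\sqrt{\frac{2}{\pi p}}+o\Big(\frac1{\sqrt p}\Big).
\]
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{GLM}, the point $0$ is also said to be stable at $\beta=\beta_{c,p}$. This is true only in the linearized sense $\partial_mf_p(\beta,0)\leq0$: for $p=5$ the point $0$ is then repelling (Remark~\ref{rem:p5}).
\end{remark}

\noindent The note is organized as follows.
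\begin{itemize}
\item Section~\ref{sec:main} contains the whole proof of Theorems~\ref{thm:NL} and~\ref{thm:main}. It does not use the appendices.
\item Appendix~\ref{app:low} removes the cutoff $\sigma_0$, and Appendix~\ref{app:CW} proves Theorem~\ref{thm:CW}.
\end{itemize}

\section*{Notation}

\begin{itemize}
\item $\eps=\frac{\delta L}{2(p-1)}$: the strength of the added noise. Thus $\sigma_c^{eff}=(1-\eps)\sigma_c$, and \eqref{eq:NL} is the case $\eps=0$.
\item $V(x)=U(x)+W(x)-U(1)-W(1)$: an even quartic polynomial, with $V(1)=0$ and $V'(x)=x^3-x+Lx$.
\item $\pi_{s,h}$, for $s>0$ and $h\in\R$: the probability measure with density proportional to $e^{hx-V(x)/s}$. Distinct pairs $(s,h)$ give distinct measures.
\item $\langle f\rangle_{s,h}$: the integral of $f$ with respect to $\pi_{s,h}$.
\end{itemize}

\section{Stationary distributions in the double-well potential}\label{sec:main}

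A probability measure $\mu$ with mean $m$ and finite variance is stationary for \eqref{eq:Eff} when it is invariant for the diffusion obtained by freezing $\rho_t=\mu$. This is the Langevin diffusion with drift $-V'+Lm$ at temperature $s=\sigma+\eps L\Var(\mu)$, whose only invariant probability is the Gibbs measure $\pi_{s,Lm/s}$. The stationary distributions of \eqref{eq:Eff} are therefore the measures $\pi_{s,h}$ such that
\begin{align}
L\langle x\rangle_{s,h}&=sh,\label{eq:mean}\\
s-\eps L\Var(\pi_{s,h})&=\sigma.\label{eq:temp}
\end{align}
We have to count the solutions of this system. It is invariant under $h\mapsto-h$, and the mean of a solution has the sign of $h$.

\subsection{The stationary distributions of \eqref{eq:NL}}

Integration by parts gives $\langle V'\rangle_{s,h}=sh$, that is
\[
L\langle x\rangle_{s,h}-sh=\langle x-x^3\rangle_{s,h}.
\]
Group $x$ with $-x$ in the last integral and divide by $\sinh h$. We find that
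\begin{equation}\label{eq:equiv}
\text{\eqref{eq:mean} holds}\quad\iff\quad h=0\ \text{ or }\ \Phi(s,h^2)=0,
\end{equation}
where, for $t\geq0$,
\[
\Phi(s,t)=\int_0^\infty(x-x^3)\,Q(t,x)\,e^{-V(x)/s}dx,\qquad Q(h^2,x)=\frac{\sinh(hx)}{\sinh h},\qquad Q(0,x)=x.
\]
The variance of $\pi_{s,h}$ is even in $h$, and we write it $v(s,h^2)$.

\begin{lemma}\label{lem:key}
The functions $\Phi$ and $v$ extend smoothly to a neighborhood of $]0,\infty[\times[0,\infty[$. For all $s>0$,
\[
\partial_t\Phi(s,t)<0\ \text{ for all }t\geq0,\qquad\text{and}\qquad\lim_{t\to\infty}\Phi(s,t)=-\infty.
\]
\end{lemma}

\begin{proof}
Let $C(z)=\sum_{n\geq0}\frac{z^n}{(2n)!}$ and $S(z)=\sum_{n\geq0}\frac{z^n}{(2n+1)!}$, so that $\cosh u=C(u^2)$ and $\sinh u=uS(u^2)$. Then
\[
Q(t,x)=\frac{xS(tx^2)}{S(t)},\qquad
v(s,t)=\frac{\langle x^2C(tx^2)\rangle_{s,0}}{\langle C(tx^2)\rangle_{s,0}}-t\left(\frac{\langle x^2S(tx^2)\rangle_{s,0}}{\langle C(tx^2)\rangle_{s,0}}\right)^2,
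\]
and the denominators are positive for $t\geq0$. The functions $C$, $S$ and all their derivatives are bounded by $e^{|z|}$, while $V$ is quartic. We may thus differentiate under the integrals for $s>0$ and $t\in\R$, which gives the smooth extensions.

Next, for $x>0$ and $h>0$,
\[
(\partial_t\log Q)(h^2,x)=\frac{hx\coth(hx)-h\coth h}{2h^2},\qquad(\partial_t\log Q)(0,x)=\frac{x^2-1}{6}.
\]
Since $u\coth u$ is strictly increasing on $]0,\infty[$, both expressions have the sign of $x-1$. The factor $x-x^3$ has the opposite sign. Hence the integrand of $\partial_t\Phi$ is negative for all $x\neq1$, and $\partial_t\Phi<0$. Finally, $Q(t,x)\to\infty$ as $t\to\infty$ for each $x>1$, so $\Phi(s,t)\to-\infty$ by monotone convergence.
\end{proof}

Whether $\Phi(s,\cdot)$ has a zero is thus decided at $t=0$, that is, by the symmetric measure $\pi_{s,0}$.

\begin{lemma}\label{lem:sym}
The function $\chi(s)=Lv(s,0)/s$ is strictly decreasing, and takes the value $1$ at some point $\sigma_c>0$. Moreover, $\Phi(s,0)$ has the sign of $\sigma_c-s$.
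\end{lemma}

\begin{proof}
The change of variable $x=\sqrt s\,y$ gives $\chi(s)=L\,\E[Y^2]$, where the density of $Y$ is proportional to $e^{-sy^4/4-(L-1)y^2/2}$. So $\chi'(s)=-\frac L4\Cov(Y^2,Y^4)$, which is negative since $Y^4$ is a strictly increasing function of $Y^2$.

Integration by parts gives $\langle xV'\rangle_{s,0}=s$, that is $s(\chi(s)-1)=\langle x^2-x^4\rangle_{s,0}$. Hence $\chi(s)-1$ has the sign of
\[
\Phi(s,0)=\int_0^1(x^2-x^4)e^{-V(x)/s}dx-\int_1^\infty(x^4-x^2)e^{-V(x)/s}dx,
\]
and it only remains to see that this takes both signs. Since $V(1)=0$ and $V'>0$ on $[1,\infty[$, the function $V$ is positive on $]1,\infty[$ and negative just to the left of $1$. As $s\to0$, the first integral therefore tends to infinity and the second stays bounded. As $s\to\infty$, the first stays bounded and the second tends to infinity.
\end{proof}

\begin{lemma}\label{lem:branch}
Equation \eqref{eq:mean} has no solution $h>0$ if $s\geq\sigma_c$, and exactly one, denoted $h(s)$, if $s<\sigma_c$. The variance $v_+(s)=\Var(\pi_{s,h(s)})$ extends to a $\mathcal C^1$ function on $]0,\sigma_c]$, with $Lv_+(\sigma_c)=\sigma_c$.
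\end{lemma}

\begin{proof}
By the two previous lemmas, $\Phi(s,\cdot)$ has no zero in $[0,\infty[$ if $s>\sigma_c$. It has exactly one, $\tau(s)$, if $s\leq\sigma_c$, and $\tau(s)=0$ if and only if $s=\sigma_c$. With \eqref{eq:equiv}, this proves the first claim, and $h(s)^2=\tau(s)$.

As $\partial_t\Phi<0$, the implicit function theorem gives a smooth local solution of $\Phi=0$ through each point $(s,\tau(s))$, including $(\sigma_c,0)$. For $s<\sigma_c$ this solution is positive, because $\Phi(s,0)>0$ and $\Phi$ decreases in $t$, so it coincides with $\tau$. Thus $\tau$ and $v_+(s)=v(s,\tau(s))$ are $\mathcal C^1$ on $]0,\sigma_c]$. Finally, $Lv_+(\sigma_c)=Lv(\sigma_c,0)=\sigma_c\chi(\sigma_c)=\sigma_c$.
\end{proof}

For $\eps=0$, equation \eqref{eq:temp} reads $s=\sigma$. We have therefore proved Theorem~\ref{thm:NL}, and its critical temperature is the number $\sigma_c$ of Lemma~\ref{lem:sym}.

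\subsection{Phase transition for \eqref{eq:Eff}}\label{sec:eff}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=L\max_{[\sigma_0,\sigma_c]}|v_+'|$, which is finite by Lemma~\ref{lem:branch}. Choose $c_0>0$ so small that $\frac{\delta}{p-1}\leq c_0$ implies
\[
\eps M<1\qquad\text{and}\qquad(1-\eps)\sigma_c>\sigma_0.
\]
In both cases of the theorem we then have $\sigma\geq\sigma_0$. We count the solutions of \eqref{eq:mean}--\eqref{eq:temp}.
\begin{itemize}
\item \textbf{There is exactly one solution with $h=0$.} Equation \eqref{eq:mean} holds, and \eqref{eq:temp} reads
\[
\frac{\sigma}{s}+\eps\chi(s)=1.
\]
By Lemma~\ref{lem:sym}, the left-hand side is continuous and strictly decreasing on $]0,\infty[$, from $+\infty$ to a limit which is at most $\eps<1$. It takes the value $1$ once.

\item \textbf{There is exactly one solution with $h>0$ if $\sigma<\sigma_c^{eff}$, and none otherwise.} Equation \eqref{eq:temp} forces $s\geq\sigma\geq\sigma_0$. By Lemma~\ref{lem:branch}, the solutions are thus the pairs $(s,h(s))$ such that
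\[
s\in[\sigma_0,\sigma_c[\qquad\text{and}\qquad g(s):=s-\eps Lv_+(s)=\sigma.
\]
On this interval $g'\geq1-\eps M>0$, and $g(\sigma_c)=(1-\eps)\sigma_c=\sigma_c^{eff}$. So $g$ is a bijection from $[\sigma_0,\sigma_c[$ onto $[g(\sigma_0),\sigma_c^{eff}[$. Since $g(\sigma_0)\leq\sigma_0\leq\sigma$, the claim follows.
\end{itemize}
The solution with $h=0$ is a symmetric measure. A solution with $h>0$ has positive mean, and the solutions with $h<0$ are obtained from these by reflection.
\end{proof}

\appendix

\section{Low temperatures}\label{app:low}

We prove Remark~\ref{rem:uniform} by one more use of the implicit function theorem, this time at $s=0$.

\begin{lemma}\label{lem:low}
The derivative $v_+'$ is bounded on $]0,\sigma_c]$.
\end{lemma}

\begin{proof}
For $(r,b)\in\R^2$, let $\nu_{r,b}$ be the probability measure with density proportional to
\[
\exp\left(-z^2\Big(1+\frac{rz}{2}\Big)^2-\frac L2(z-b)^2\right).
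\]
Its moments are smooth in $(r,b)$, the Gaussian factor providing the domination. The mean of $\nu_{0,b}$ is $\frac{L}{L+2}b$. By the implicit function theorem, there is a smooth function $b(r)$, defined near $0$ with $b(0)=0$, such that $\nu_{r,b(r)}$ has mean $b(r)$. The variance $w(r)$ of this measure is smooth near $0$.

For small $r>0$, set $s=r^2$ and $m=1+rb(r)>0$. Since $U(x)=\frac14(x^2-1)^2-\frac14$, the image of $\nu_{r,b(r)}$ under $z\mapsto1+rz$ is $\pi_{s,Lm/s}$. Its mean is $m$, so $Lm/s$ is a positive solution of \eqref{eq:mean} and equals $h(s)$. Therefore $v_+(s)=s\,w(\sqrt s)$ for small $s$, and $v_+'(s)\to w(0)$ as $s\to0$. Lemma~\ref{lem:branch} covers the rest of the interval.
\end{proof}

Now take $M=L\sup_{]0,\sigma_c]}|v_+'|$ and $c_0=\frac{1}{L(1+M)}$, which ensures $\eps M<1$ and $\eps<1$. Then $g$ is an increasing bijection from $]0,\sigma_c[$ onto $]0,\sigma_c^{eff}[$, and both counts of Section~\ref{sec:eff} hold for every $\sigma>0$.

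\section{The Curie-Weiss model with random batches}\label{app:CW}

The computations become short if one draws the batch first, and the site second.

\begin{proof}[Proof of Theorem~\ref{thm:CW}]
The batch is a uniform subset of size $p$ and, given the batch, the site is uniform in it. If the spins of the batch sum to $k$, flipping a spin $\eta$ changes its energy by $\frac2p(\eta k-1)$. The conditional mean increment of $m_{N,p}$ is thus $\phi(k)/N$, where $\phi$ is odd and
\[
\phi(k)=\Big(1-\frac kp\Big)-\Big(1+\frac kp\Big)e^{-2\beta(k-1)/p}\qquad\text{for }1\leq k\leq p.
\]
In the same way, conditioning \eqref{eq:fp} on $K=\eta_1+\dots+\eta_p$ gives
\begin{equation}\label{eq:fphi}
f_p(\beta,m)=\E_m[\phi(K)]=\sum_{k>0}\phi(k)\big(\Prob_m(K=k)-\Prob_m(K=-k)\big).
\end{equation}
This is an odd polynomial in $m$. It is negative at $m=1$, so the ODE preserves $[-1,1]$.

\medskip\noindent\textbf{Limit ODE.} We use the standard fluid limit argument. Drawing $p$ sites with or without replacement gives laws at total variation distance at most $p^2/N$. Hence
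\[
m_{N,p}(n)=m_{N,p}(0)+\frac1N\sum_{j<n}f_p(\beta,m_{N,p}(j))+O\Big(\frac n{N^2}\Big)+R_n,
\]
where $R$ is a martingale started from $0$ with increments bounded by $4/N$. Doob's inequality gives $\E[\max_{n\leq NT}R_n^2]\leq64T/N$ for each $T>0$. As $f_p(\beta,\cdot)$ is Lipschitz on $[-1,1]$, Gronwall's lemma yields the convergence.

\medskip\noindent\textbf{The cases $p\in\{2,3\}$ and $\beta\leq1$.} Here $\phi(k)<0$ for every positive value $k$ of $K$. For $p\leq3$, this is because $k\in\{1,p\}$. For $\beta\leq1$, it follows from the inequality $1-x<(1+x)e^{-2x}$ on $]0,1]$. By \eqref{eq:fphi}, $f_p(\beta,m)<0$ for all $m\in]0,1]$, which proves the second point.

\medskip\noindent\textbf{Existence of $\beta_{c,p}$.} Since $\Prob_m(K=k)=\Prob_0(K=k)(1+m)^{(p+k)/2}(1-m)^{(p-k)/2}$, we have
\[
\lambda_p(\beta):=\partial_mf_p(\beta,0)=\E_0\big[|K|\,\phi(|K|)\big].
\]
This is continuous and strictly increasing in $\beta$, and negative at $\beta=1$. Using $\E_0[K^2]=p$,
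\[
\lim_{\beta\to\infty}\lambda_p(\beta)=\E_0|K|-1-\Big(1+\frac1p\Big)\Prob_0(|K|=1).
\]
The limit is $\frac12$ for $p=4$ and $\frac18$ for $p=5$. It does not decrease from $p$ to $p+2$: indeed $\E_0|K|$ does not decrease, by Jensen's inequality, and $\Prob_0(|K|=1)$ is multiplied by $\frac{p+2}{p+3}$. So, for $p\geq4$, the function $\lambda_p$ has a unique zero $\beta_{c,p}$, and $\beta_{c,p}>1$.

\medskip\noindent\textbf{Estimate of $\beta_{c,p}$.} Fix $c>0$ and let $\beta=1+c/\sqrt p$. For $1\leq k\leq p$, set $x=k/p$ and $y=\beta(x-1/p)\in[0,\beta x]$. Expanding $e^{-2y}$ gives, with constants depending only on $c$,
\[
\phi(k)=2(y-x)(1-y)+O(x^3)=\frac{2cx}{\sqrt p}-\frac{2\beta}{p}+O\Big(\frac{x^2}{\sqrt p}+\frac xp+x^3\Big).
\]
We have $\E_0[K^2]=p$, $\E_0[K^4]\leq3p^2$, and $\E_0|K|\sim\sqrt{2p/\pi}$ by the central limit theorem and uniform integrability. Therefore
\[
\sqrt p\,\lambda_p\Big(1+\frac c{\sqrt p}\Big)=2c-2\beta\frac{\E_0|K|}{\sqrt p}+O\Big(\frac1{\sqrt p}\Big)\xrightarrow[p\to\infty]{}2\Big(c-\sqrt{\frac2\pi}\Big).
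\]
As $\lambda_p$ is increasing, taking $c$ on either side of $\sqrt{2/\pi}$ shows that $\sqrt p\,(\beta_{c,p}-1)\to\sqrt{2/\pi}$.
\end{proof}

\begin{remark}\label{rem:p5}
For $p=5$ and $a=e^{-4\beta/5}\in]0,1[$, formula \eqref{eq:fphi} gives
\[
f_5(\beta,m)=\frac m8\Big(1-12a-5a^2+2(1-a)(1+5a)m^2-(1-a)(3-a)m^4\Big).
\]
At $\beta=\beta_{c,5}$ the linear term vanishes and the cubic coefficient is positive, so $0$ is repelling. Stability in the sense of Lyapunov thus cannot be extended to $\beta=\beta_{c,p}$ in Theorem~\ref{thm:CW}.
\end{remark}

\end{document}
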